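# A short proof of the competitive ratio 9 for the Canadian Traveller Problem on unit-weighted outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-Canadian Traveller Problem, a traveller must go from $s$ to $t$ in a graph with at most $k$ blocked edges, and he sees a blockage only from its endpoints. Beaudou *et al.* proved that competitive ratio 9 can be achieved on unit-weighted outerplanar graphs, and that no deterministic strategy does better.

We give a short, self-contained proof of this theorem. Our strategy runs the usual cow-path search along two greedy rays, and starts afresh as soon as a single local test succeeds. Each search costs at most 9 times the amount by which it reduces the distance to $t$. We also include a direct proof of the matching lower bound.

*Keywords:* Canadian Traveller Problem; Competitive analysis; Outerplanar graphs; Linear search

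## 1 Introduction

The *$k$-Canadian Traveller Problem* ($k$-CTP) goes back to Papadimitriou and Yannakakis [8]. A traveller has the map of a network and wants to walk from a source $s$ to a target $t$. Up to $k$ edges are blocked, and the map does not show which ones. A strategy has *competitive ratio* $c$ if its walk is never more than $c$ times as long as a shortest route avoiding the blockages.

On general graphs, the best deterministic ratio is $2k+1$, as shown by Westphal [9]. Some families of graphs allow much smaller ratios. Bergé *et al.* [4] recently obtained the tight order $\sqrt{k}$ for unit-weighted solid grids. For unit-weighted outerplanar graphs, Beaudou *et al.* [2] showed that the optimal ratio is the constant 9. They also showed that no constant is possible with arbitrary weights, a separate result which we do not revisit.

The value 9 is familiar from the *linear search*, or *cow-path*, problem [1, 3], where one explores the two halves of a line in turn and doubles the range at each attempt. It also arises in the traversal of layered graphs of width two [8]. Bose and Morin [6] used doubling on two branches to route in triangulations.

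The strategy ExpBalancing of [2] applies doubling to the two sides of the outer face. Its main difficulty is an open chord between the sides. The traveller must then find out which endpoint is closer to $s$, if necessary by exploring backwards, because he restarts only from a vertex known to lie on an optimal path.

**Our results and outline.** Section 2 fixes the notation. In Sections 3.1 and 3.2, we give a new proof of the main theorem of [2].

**Theorem 1** (Beaudou *et al.* [2]). *On unit-weighted outerplanar graphs, the $k$-CTP admits a deterministic polynomial-time strategy of competitive ratio 9, whatever the value of $k$.*

We keep three ideas from [2]: doubling between two sides, taking the farthest-reaching open edge on each side, and restarting at a chord which separates the source from the target. The new observation is that *the traveller need not restart on an optimal path*. He may restart from whichever endpoint of the chord he stands on. The distances from the two endpoints to $t$ differ by at most 1, and the doubling search has enough slack to pay for this unit. Table 1 lists the resulting simplifications.

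| Issue | Proof in [2] | This paper |
|---|---|---|
| Articulation points | recursive decomposition | no special treatment |
| A side is blocked | separate rule, two cases | no special treatment |
| Chord between the sides | two rules, backward exploration | one local test, restart on the spot |
| Cost analysis | automaton invariant, minimal counterexample, five cases | one geometric sum |

*Table 1: The two proofs of Theorem 1.*

For completeness, Section 3.3 proves that the constant cannot be improved. We use the instances of [2], but replace the argument based on Farkas' lemma with a classical recurrence from linear search.

**Theorem 2** (Beaudou *et al.* [2]). *For every $c<9$, there are an integer $k$ and a unit-weighted outerplanar graph on which no deterministic strategy for the $k$-CTP has competitive ratio $c$.*

## 2 Definitions and a first observation

### 2.1 Graph preliminaries

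Graphs are finite, simple and undirected, and all edges have weight 1. A graph is *outerplanar* if it has a plane drawing whose outer face is incident with every vertex.

Let $G$ be an outerplanar graph and $t$ one of its vertices. We will identify the vertices *other than $t$* with integers. We write $[a,b]$ for the set of vertices $w$ with $a\le w\le b$, so **no interval contains $t$**. The numbering we use is the standard one-page book embedding [5].

**Lemma 3.** *The vertices other than $t$ can be numbered, in polynomial time, so that the following holds: if $ab$ is an edge and $a<w<b$, then all neighbors of $w$ lie in $[a,b]$.*

*Proof.* Add a vertex $o$ adjacent to all vertices. The new graph is planar, since $o$ can be placed in the outer face. Compute a plane embedding of it, which takes polynomial time [7]. Number the vertices in the order of their edges around $o$, starting just after $ot$. The triangle $oab$ is then a closed curve which separates the vertices strictly between $a$ and $b$ from the vertices of $G$ outside $[a,b]$, including $t$. ∎

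### 2.2 Problem definition and competitive analysis

An instance consists of a graph $G$, two distinct vertices $s$ and $t$, and a hidden set $E_*$ of at most $k$ *blocked* edges. The other edges are *open*. We require that an open $(s,t)$-path exists, and call $(G,E_*)$ a *road map*. The traveller starts at $s$ and moves along open edges. On visiting a vertex, he learns which of its edges are open.

Distances $d(u,v)$ are always measured in $G\setminus E_*$. Likewise, $N[v]$ denotes the set formed by $v$ and its neighbors in $G\setminus E_*$. Thus the traveller knows $N[v]$ when he stands on $v$. A strategy has *competitive ratio* $c$ on $G$ if, on every road map $(G,E_*)$, it reaches $t$ after at most $c\cdot d(s,t)$ edge traversals.

## 3 Optimal competitive ratio 9 by restarted doubling

### 3.1 Presentation of the strategy

Number the vertices once and for all by Lemma 3. The walk is divided into *phases*, the first of which starts at $s$. A phase starting at a vertex $z$ goes as follows.

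1. **Reaching the target.** If $t\in N[z]$, go to $t$ and stop. Otherwise, apply Steps 2–4.

2. **Rays.** Define the *right ray* $(x_i)_{i\ge0}$ and the *left ray* $(y_i)_{i\ge0}$ by
$$x_0=y_0=z,\qquad x_{i+1}=\max\bigl(N[x_i]\setminus\{t\}\bigr),\qquad y_{i+1}=\min\bigl(N[y_i]\setminus\{t\}\bigr).$$
Thus $\dots\le y_2\le y_1\le z\le x_1\le x_2\le\cdots$. A step between two equal terms consists in staying put.

3. **Exits.** A vertex $x_i$ is an *exit* if $N[x_i]$ contains $t$ or a vertex smaller than $y_1$. Symmetrically, $y_i$ is an *exit* if $N[y_i]$ contains $t$ or a vertex larger than $x_1$.

4. **Doubling.** For $j=0,1,2,\dots$, make *attempt $j$*: follow a ray from index $0$ to index $2^j$, and return to $z$ the same way. Use the right ray for even $j$ and the left ray for odd $j$. As soon as an exit is visited, end the phase and start a new one from that exit.

The traveller learns $x_1$ and $y_1$ at $z$. At each vertex of a ray, he therefore knows both the next vertex and whether he stands on an exit, so the strategy is online. Note that $z$, the only vertex common to the two rays, is not an exit.

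*Example.* Let the open edges form the cycle $1,2,\dots,7,1$ together with an edge from $1$ to $t$, and let $z=4$. The exits are $1$ and $7$. The traveller walks $4,5,4,3,2,3,4,5,6,7$ and restarts at $7$. This vertex is not on the shortest path $4,3,2,1,t$, but the distance to $t$ has dropped from 4 to 2.

### 3.2 Competitive analysis

Fix a phase starting at a vertex $z$ with $t\notin N[z]$. We first show that, until an exit appears, no open path from $z$ gets ahead of the rays.

**Lemma 4.** *Let $r\ge 0$, and assume that none of $x_0,\dots,x_r,y_0,\dots,y_r$ is an exit. Then:*

*(i) $N[w]\subseteq[y_1,x_{r+1}]$ for all $w\in[z,x_r]$, and $N[w]\subseteq[y_{r+1},x_1]$ for all $w\in[y_r,z]$;*

*(ii) for $0\le j\le r+1$, every vertex at distance at most $j$ from $z$ lies in $[y_j,x_j]$.*

*Proof.* (i) By symmetry, take $w\in[z,x_r]$. If $w=x_i$ for some $i\le r$, then $N[w]\subseteq[y_1,x_{i+1}]$, by the definition of $x_{i+1}$ and because $x_i$ is not an exit. Otherwise, $x_i<w<x_{i+1}$ for some $i<r$, and Lemma 3 gives $N[w]\subseteq[x_i,x_{i+1}]$.

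(ii) For each $j\le r$, part (i) with $j$ in place of $r$ shows that $N[w]\subseteq[y_{j+1},x_{j+1}]$ for all $w\in[y_j,x_j]$. The claim follows by induction from $[y_0,x_0]=\{z\}$. ∎

The target is reachable from $z$ and lies in no interval, so Lemma 4(ii) implies that an exit exists. Let $m+1$ be the smallest index of an exit on either ray. Then $m\ge0$, and Lemma 4 applies with $r=m$. Set
$$g=\max(1,m).$$
The next two lemmas show that the phase gains at least $g$ and costs at most $9g$.

**Lemma 5.** *Every exit $u$ satisfies $d(u,t)\le d(z,t)-g$.*

*Proof.* By symmetry, assume that $u$ is on the right ray. Choose $v\in N[u]$ such that $v=t$ or $v<y_1$.

Being an exit, $u$ is none of $x_0,\dots,x_m$, so $u>x_m$. By Lemma 4(ii),
$$d(z,u)\ge m+1\ge g.$$

Next, we claim that $v\notin[y_g,x_g]$. This is clear if $v=t$ or $g=1$. Otherwise $g=m\ge2$ and $v<z$. If $v$ were in $[y_m,z]$, then Lemma 4(i) would give $u\le x_1\le x_m$, which is false. This proves the claim, and Lemma 4(ii) yields
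$$d(z,v)\ge g+1.$$

Finally, a shortest open $(z,t)$-path contains $u$ or $v$. This is obvious if $v=t$. Otherwise $v<z<u$, and by Lemma 3 applied to the edge $vu$, the first vertex of the path not strictly between $v$ and $u$ is one of these two. Since $d(u,t)\le 1+d(v,t)$, we conclude that
$$d(z,t)\ \ge\ \min\bigl(g+d(u,t),\ g+1+d(v,t)\bigr)\ =\ g+d(u,t).\qquad ∎$$

**Lemma 6.** *The phase takes at most $9g$ steps, even if stationary steps are counted.*

*Proof.* Consider a ray with an exit at index $m+1$, and let $j$ be the first attempt on this ray with $2^j\ge m+1$. The phase ends at the latest when attempt $j$ reaches that exit. Hence the number of steps is at most
$$\sum_{i<j}2\cdot 2^i+(m+1)=2^{j+1}+m-1.$$
If $j\le1$, then $m\le1$ and this number is at most 4. If $j\ge2$, then attempt $j-2$ is on the same ray, so $2^{j-2}\le m$ and the number is at most $9m-1$. ∎

*Proof of Theorem 1.* By Lemmas 5 and 6, a phase from $z$ to an exit $u$ strictly decreases the distance to $t$, and takes at most $9\bigl(d(z,t)-d(u,t)\bigr)$ steps. The same is true of Step 1, with $u=t$. So the traveller reaches $t$, and summing over the phases shows that he takes at most $9\,d(s,t)$ steps. Each step only requires scanning the edges at the current vertex, so the strategy runs in polynomial time. It makes no use of $k$. ∎

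### 3.3 The matching lower bound

The graphs below are the *shell graphs* of [2]. The analysis of turning points is the usual one for linear search (compare [1, 3]).

*Proof of Theorem 2.* We may assume that $c>1$, so that $q=(c-1)/2$ satisfies $0<q<4$. Take a path with vertices $-n,\dots,n$, let $s=0$, and join a new vertex $t$ to every nonzero vertex. This graph is outerplanar. Set $k=2n-1$; only edges at $t$ will be blocked. Assume that some strategy has ratio $c$ on this graph.

Run the strategy when the open edges at $t$ are exactly those from $n$ and $-n$. Let $W$ be its walk up to the first visit of one of these two vertices. List the nonzero vertices of $W$ in order of first visit, and cut this list into maximal blocks of constant sign. Let $a_1,\dots,a_p$ be the absolute values of the last vertices of the blocks, so that $a_p=n$ and $a_i<n$ for $i<p$. Put $a_0=0$ and $S_i=a_1+\dots+a_i$.

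Fix $0\le i<p$. Let $w$ be the vertex of absolute value $a_i+1$ whose sign is opposite to that of block $i+1$. Consider the road map in which $wt$ is the only open edge at $t$, so that $d(s,t)=a_i+2$. The traveller follows $W$ until the end of block $i+1$, since before then he visits neither $w$ nor $\pm n$. He must still go to $w$ and then to $t$, so his total cost is at least $2S_{i+1}+a_i+2$. Ratio $c$ therefore forces
$$S_{i+1}\le q(a_i+2)\le qa_i+8.\tag{1}$$
In particular, $a_{i+1}\le4a_i+8$. As $a_p=n$, we can make $p$ arbitrarily large by choosing $n$ large.

The numbers $U_i=S_i-8$ are increasing, and positive for $i\ge9$. By (1), they satisfy $U_{i+1}\le q(U_i-U_{i-1})$ for $1\le i<p$. For $10\le i\le p$, let $\rho_i=U_i/U_{i-1}>1$. Then
$$\rho_{i+1}\le q\Bigl(1-\frac1{\rho_i}\Bigr)\le\frac q4\,\rho_i\qquad(10\le i<p),$$
where the second inequality is $(\rho_i-2)^2\ge0$. The first inequality gives $\rho_{11}<4$. Hence $1<\rho_p<4(q/4)^{p-11}$, which is impossible for large $p$. ∎

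## 4 Perspectives

Once the vertices are numbered, our traveller never consults the map again. Since he can retrace his steps, he only needs to read the labels of the open neighbors of his current position. Ratio 9 thus also holds in an unknown unit-weighted outerplanar graph whose vertices are labelled as in Lemma 3.

Moreover, Lemma 5 holds for every exit, however it is found, so any other search on two rays can replace Step 4. It would be interesting to determine the optimal randomized ratio in this way. Another question is whether measuring progress by the distance to $t$ helps on unit-weighted $p$-outerplanar graphs, the extension proposed in [2].
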